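\documentclass[oneside,12pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand\End{\operatorname{End}}
\newcommand\Pext{\operatorname{Pext}}
\newcommand\supp{\operatorname{supp}}
\newcommand\id{\operatorname{id}}
\newcommand\F{\mathsf{F}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cG{\mathcal{G}}
\newcommand\cS{\mathcal{S}}
\newcommand\cX{\mathcal{X}}
\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\ph{\varphi}

\numberwithin{equation}{section}

\begin{document}
\title[Arbitrarily large indecomposable modules]{Which countable rings have arbitrarily \\ large indecomposable modules?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a countable ring has indecomposable modules of arbitrarily large
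cardinality if and only if it has an indecomposable module that is not
pure-injective. Consequently, either all its indecomposable modules are countable
or they form a proper class. The same dichotomy holds in every definable class of
modules. For countable rings, this also solves the problem of characterizing the
rings whose indecomposable modules are all pure-projective or pure-injective.
The proofs are carried out in ZFC.
\end{abstract}
\subjclass[2020]{16D70, 16S50, 03C60, 03E75}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}

This article deals with the problem of deciding for which rings there is a bound
on the cardinality of the indecomposable modules. We solve it for all countable
rings, commutative or not: a bound exists if and only if every indecomposable
module is pure-injective. Here a module is \emph{pure-injective} if it is a direct
summand of every module that contains it as a pure submodule. It is well known that
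there is only a set of indecomposable pure-injective modules up to isomorphism, so
the issue is to construct large indecomposable modules in all the remaining cases.

In fact we prove that, if $N$ is an indecomposable module over a countable ring and
$N$ is not pure-injective, then the definable class generated by $N$ contains
arbitrarily large indecomposable modules. No assumption is made on the size of $N$
or on its endomorphism ring. It follows that a single uncountable indecomposable
module gives rise to a proper class of them. It also follows that, if every
indecomposable module over a countable ring is pure-projective or pure-injective,
then all of them are countable and $\Sigma$\nobreakdash-pure-injective. The problem of
characterizing the rings with the former property was studied by Couchot~\cite{Co},
mainly in the commutative case.

Large indecomposable modules have been constructed over many particular rings.
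Shelah~\cite{Sh1} found indecomposable abelian groups of every infinite cardinality.
Dugas and G\"obel~\cite{DG} treated Dedekind domains, and Corner and G\"obel~\cite{CG}
realized algebras as endomorphism algebras by means of Shelah's black box~\cite{Sh2}.
These realization theorems use completions with respect to central elements.
Over artinian rings, the existence of large indecomposable modules was discussed by
Simson~\cite{Si} in connection with pure semisimplicity. For finite-dimensional
algebras it is the subject of the third Brauer--Thrall conjecture, for which we refer
to the recent work of Enomoto~\cite{En}, based on representation embeddings.

For general rings, the closest earlier work is that of Asgharzadeh, Golshani and
Shelah~\cite{AGS} on Kaplansky's test problems. Over any ring that is not pure
semisimple, they construct large modules $M$ whose endomorphisms are controlled on the
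subquotients $\ph_n(M)/\bigcap_m\ph_m(M)$ given by a descending chain of positive
primitive formulas. This does not yield indecomposability, since a nonzero idempotent
may act trivially on these subquotients. Indeed, an infinite Boolean ring is not pure
semisimple, yet all its indecomposable modules are simple.

Our argument has two parts. The first is algebraic. Call a homomorphism out of a
countable module \emph{negligible} if it extends over every countable pure extension.
Suppose that $N$ has no nonzero pure-injective summand. We show in
Theorem~\ref{gluing} that decompositions of the countable pure submodules of $N$ which
are natural up to negligible homomorphisms can be glued into a decomposition of~$N$.
The reason is that negligible endomorphisms of these submodules are locally nilpotent,
so idempotents can be lifted.

The second part is combinatorial and belongs to the tradition of \cite{Sh1}, \cite{Sh2}
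and~\cite{CG}. Starting from a large direct sum of countable pure submodules of~$N$,
we adjoin infinite sums along almost disjoint sequences of ordinals. We prove in
Theorem~\ref{realization} that a decomposition of the resulting module induces a
natural family of decompositions as above. Thus the large module is indecomposable if
$N$ is.

Both parts use the countability of the ring. We have not been able to decide whether
the same criterion holds for uncountable rings; see Subsection~\ref{UR}.

\section{Purity and small homomorphisms}
\label{PSH}

We begin by collecting the facts about purity that will be needed; they can be found
in \cite[Chapter~7]{JL} and \cite[Chapters 1, 2, 4 and~12]{P}. Throughout the article,
$R$ is a countable associative ring with unit and modules are right $R$\nobreakdash-modules.
Finite sets are countable.

\subsection{Purity}
\label{PUR}

Let $\cG$ be the Grothendieck category of additive functors from finitely presented
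left $R$\nobreakdash-modules to abelian groups, and write $\F M=M\otimes_R-$ for each module~$M$.
As shown by Gruson and Jensen \cite{GJ}, \cite[\S~12.1]{P}, the functor $\F$ is fully
faithful and preserves colimits; a short exact sequence is pure if and only if its
image under $\F$ is exact; and the injective objects of $\cG$ are, up to isomorphism,
the functors $\F E$ with $E$ pure-injective. In particular, pure monomorphisms are
stable under pushouts.

A pure submodule $M'$ of $M$ will be called \emph{pure-essential} if $\F M'$ is an
essential subobject of~$\F M$. A module will be called \emph{reduced} if it has no
nonzero pure-injective direct summand. Pure submodules of reduced modules are reduced.

Each positive primitive (pp) formula $\ph$ in one free variable defines a subgroup
$\ph(M)$ of every module~$M$. These subgroups are preserved by homomorphisms and commute
with products and directed colimits, and $\ph(M')=M'\cap\ph(M)$ if $M'$ is pure in~$M$.
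The \emph{type} of an element $c\in M$ is the set of pp formulas that it satisfies.
By Herzog's criterion \cite[\S~1.3]{P}, the kernel of the morphism $\F R\to\F M$
induced by $1\mapsto c$ depends only on the type of~$c$.

By a \emph{chain} we mean a sequence $(\ph_n)_{n<\omega}$ of pp formulas in one free
variable such that $\ph_{n+1}(M)\subseteq\ph_n(M)$ for all $n$ and~$M$. We then write
$\ph_\infty(M)=\bigcap_n\ph_n(M)$. A module $M$ is \emph{$\Sigma$\nobreakdash-pure-injective} if all
direct sums of copies of $M$ are pure-injective. This happens if and only if the
sequence $\ph_n(M)$ is eventually constant for every chain, and then every pure
submodule of $M$ is a direct summand \cite[\S~4.4]{P}.

The countability of $R$ has three standard consequences. First, every countable subset
of a module lies in a countable pure submodule. Second, the reduced power
$M^*=M^\omega/M^{(\omega)}$ is pure-injective for every~$M$; we view $M$ as a pure
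submodule of $M^*$ via the diagonal. Third, a countable module $Y$ is the colimit of a
sequence of finitely presented modules, so it has pure-projective dimension at most~$1$.
Hence the functor $\Pext(Y,-)$ of pure extensions sends pure epimorphisms to surjections.

\subsection{Singular and small homomorphisms}

A homomorphism $f\colon M\to M'$ will be called \emph{singular} if the kernel of $\F f$
is essential in~$\F M$.

\begin{lemma}
\label{singular}
Singular homomorphisms form a two-sided ideal in the category of modules. Moreover:
\begin{itemize}
\item[{\rm (a)}] A singular idempotent is zero.
\item[{\rm (b)}] If $i$ is a pure monomorphism and $f$ is singular, then $i-f$ is a pure monomorphism.
\item[{\rm (c)}] A homomorphism defined on $M$ is singular if it is singular on a
pure-essential submodule, or on each term of a direct sum decomposition, or on each
term of an ascending sequence of pure submodules with union~$M$.
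\item[{\rm (d)}] Every homomorphism from a pure-injective module to a reduced module is singular.
\end{itemize}
\end{lemma}

\begin{proof}
Essential subobjects in $\cG$ are stable under finite intersections, inverse images,
composition, direct sums and directed unions. This gives the first claim and~(c).
The image of an idempotent meets its kernel trivially, and the kernel of $\F(i-f)$
meets that of $\F f$ trivially; this gives (a) and~(b). Finally, if $E$ is
pure-injective and $f\colon E\to M$ is not singular, then $\F f$ is monic on a nonzero
subobject of~$\F E$, hence on an injective hull of it. Thus a nonzero summand of $E$
embeds purely in~$M$, and $M$ is not reduced.
\end{proof}

We say that $f\colon M\to M'$ \emph{stabilizes chains} if for every chain $(\ph_n)$
there is an $n$ such that $f(\ph_n(M))\subseteq\ph_\infty(M')$; conditions of this kind
appear in \cite{Ch} and~\cite{AGS}. We call $f$ \emph{small} if it is singular and
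stabilizes chains. Both classes are two-sided ideals. If $i$ is a pure monomorphism and
$if$ is singular, or stabilizes chains, then $f$ has the same property.

\begin{propo}
\label{nilpotent}
Every small endomorphism $f$ of a module $M$ is locally nilpotent.
In particular, $1+f$ and $1-f$ are invertible.
\end{propo}

\begin{proof}
Let $c\in M$. The types of $c,fc,f^2c,\dots$ form an ascending sequence, whose union
$\Phi$ is countable and closed under conjunctions. Enumerate~$\Phi$, let $\ph_n$ be the
conjunction of its first $n+1$ members, and choose $n$ with
$f(\ph_n(M))\subseteq\ph_\infty(M)$. There is a $k$ such that $f^kc\in\ph_n(M)$, and
then both $d=f^{k+1}c$ and $fd$ have type~$\Phi$. By Herzog's criterion, $\F f$ is monic
on the image of the morphism $\F R\to\F M$ given by~$d$. Since $f$ is singular, this
image is zero. Therefore $d=0$.
\end{proof}

\begin{coro}
\label{lifting}
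If $e\in\End(M)$ and $e^2-e$ is small, then there is an idempotent $p\in\End(M)$ with
$p-e\in(e^2-e)\End(M)$.
\end{coro}

\begin{proof}
By Proposition~\ref{nilpotent}, the action of $\Z[x]$ on $M$ given by $e$ extends to the
$(x^2-x)$\nobreakdash-adic completion of~$\Z[x]$. This ring contains an idempotent congruent to $x$
modulo $x^2-x$.
\end{proof}

\subsection{Negligible homomorphisms}

For each countable module $C$ we fix a pure-injective hull $\widehat C$ with
$C\subseteq\widehat C\subseteq C^*$. We denote by $\cD(C)$ the set of countable pure
submodules of $\widehat C$ that contain~$C$. It is directed and has at most
$2^{\aleph_0}$ elements, and $C$ is pure-essential in each of them.

A homomorphism $f\colon C\to M$ with $C$ countable is \emph{negligible} if it extends
along every pure monomorphism $C\to C'$ with $C'$ countable. Equivalently, the map
\[
f_*\colon\Pext(Y,C)\longrightarrow\Pext(Y,M)
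\]
is zero for all countable~$Y$. Thus negligible homomorphisms form an ideal among
homomorphisms with countable domain. For $C\to C'$ as above, the inclusion of $C$ into
$\widehat C$ extends to~$C'$, and the image of the extension lies in some $D\in\cD(C)$.
Every homomorphism that extends to this $D$ then extends to~$C'$. Hence $f$ is negligible
if and only if it extends to every $D\in\cD(C)$.

\begin{lemma}
\label{subsums}
Let $f\colon C\to M$ be negligible, let $(\ph_n)$ be a chain, and let $c_n\in\ph_n(C)$
for all~$n$. For every $I\subseteq\omega$ there is an element $y_I\in M$ such that
\begin{equation}
\label{yI}
y_I-\sum_{i\in I,\;i\le n}f(c_i)\in\ph_{n+1}(M)\quad\mbox{for all $n$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $s_n=\sum_{i\in I,\,i\le n}c_i$, and let $y\in C^*$ be the class of the
sequence~$(s_n)$. Then $y-s_n\in\ph_{n+1}(C^*)$ for all~$n$. Extend $f$ to a countable
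pure submodule of $C^*$ containing $C$ and~$y$, and let $y_I$ be the image of~$y$.
\end{proof}

\begin{lemma}
\label{test}
For every countable module $C$ there is a $D_C\in\cD(C)$ with the following property.
If $M$ has no nonzero countable pure-injective summand, and $f\colon C\to M$ stabilizes
chains and extends to~$D_C$, then $f$ is small.
\end{lemma}

\begin{proof}
There are only countably many subfunctors $U\subseteq\F C$ generated by one element.
For each of them, choose a summand $E_U$ of $\widehat C$ such that $\F E_U$ is an
injective hull of~$U$. Let $D_C\in\cD(C)$ contain all those $E_U$ that are countable.

Suppose that $f$ is as in the statement but is not singular. Then $\F f$ is monic on some
such $U\ne0$. Hence the induced homomorphism $f^*\colon C^*\to M^*$ restricts to a pure
monomorphism on~$E_U$. Given a chain, choose $n$ with $f(\ph_n(C))\subseteq\ph_m(M)$ for
all~$m$. Then $f^*(\ph_n(C^*))\subseteq\ph_m(M^*)$, and so $\ph_n(E_U)\subseteq\ph_m(E_U)$
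for all~$m$. Thus $E_U$ is $\Sigma$\nobreakdash-pure-injective. It has a countable pure submodule
$E'$ with $U\subseteq\F E'$, which is both a direct summand and pure-essential.
Therefore $E_U=E'$ is countable, and $E_U\subseteq D_C$.

An extension of $f$ to $D_C$ now restricts to a pure monomorphism $E_U\to M$, since it
induces a monomorphism on~$U$. This contradicts the assumption on~$M$.
\end{proof}

\begin{propo}
\label{countabletarget}
Every negligible homomorphism $f\colon C\to M$ with $M$ countable stabilizes chains.
If $M$ is also reduced, then $f$ is small.
\end{propo}

\begin{proof}
If $f$ fails to stabilize a chain $(\ph_n)$, then, after passing to a subchain, there are
$c_n\in\ph_n(C)$ with $f(c_n)\notin\ph_{n+1}(M)$. The elements $y_I$ of
Lemma~\ref{subsums} are then pairwise distinct, so $M$ is uncountable.
The second claim follows from Lemma~\ref{test}.
\end{proof}

Taking $f$ to be an identity, we recover the known fact that countable pure-injective
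modules are $\Sigma$\nobreakdash-pure-injective.

\section{Gluing decompositions}
\label{GD}

Let $\cC$ be a set of countable reduced modules. A \emph{splitting} of $\cC$ is a family
of idempotents $p_C\in\End(C)$, one for each $C\in\cC$, such that $p_{C'}h-hp_C$ is
negligible for every homomorphism $h\colon C\to C'$ between members of~$\cC$. It is
\emph{trivial} if $p_C=0$ for all $C$ or $p_C=1$ for all~$C$. In this section we use
repeatedly that negligible homomorphisms between members of $\cC$ are small, by
Proposition~\ref{countabletarget}.

\begin{lemma}
\label{adjust}
Let $(p_C)$ be a splitting of~$\cC$, and let $q$ be an idempotent endomorphism of some $C\in\cC$.
\begin{itemize}
\item[{\rm (a)}] If $q-p_C$ is singular, then it is negligible.
\item[{\rm (b)}] If $q-p_C$ is negligible and $i\colon C\to C'$ is a pure monomorphism with
$C'\in\cC$, then there is an idempotent $q'\in\End(C')$ such that $q'i=iq$ and $q'-p_{C'}$
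is negligible.
\end{itemize}
\end{lemma}

\begin{proof}
Write $p=p_C$. Since $p$ is central modulo negligible endomorphisms, $q(1-p)$ is
idempotent modulo them. By Corollary~\ref{lifting}, it differs from an idempotent by a
negligible endomorphism. Under the assumption of~(a), $q(1-p)=(q-p)(1-p)$ is singular, so
that idempotent is singular and hence zero. Thus $q(1-p)$ is negligible. The same argument
applies to $(1-q)p$, and (a) follows because $q-p=q(1-p)-(1-q)p$.

For (b), write $p'=p_{C'}$ and note that $iq-p'i$ is negligible. Hence the restriction
$\beta$ of $(1-p')i$ to $qC$ is negligible. By Lemma~\ref{singular}(b), $p'i$ restricts to
a pure monomorphism $qC\to p'C'$, along which $\beta$ extends. We obtain an endomorphism
$b=(1-p')bp'$ of $C'$ such that $bi$ agrees with $\beta$ on~$qC$. It is negligible, since
$b=bp'-p'b$. Now $p''=p'+b$ is an idempotent that fixes $i(qC)$ pointwise.

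As $p''-p'$ is negligible, we may repeat the argument with $1-q$ and $1-p''$ in the place
of $q$ and~$p'$. This yields a negligible endomorphism $b'=p''b'(1-p'')$ such that
$1-p''+b'$ is an idempotent fixing $i((1-q)C)$ pointwise. Since $b'$ vanishes on $i(qC)$,
the idempotent $q'=p''-b'$ has the required properties.
\end{proof}

\begin{theo}
\label{gluing}
Let $N$ be a reduced module and let $\cC$ be the set of its countable pure submodules.
If $\cC$ has a nontrivial splitting, then $N$ is decomposable.
\end{theo}

\begin{proof}
Let $(p_C)$ be a nontrivial splitting. Call an idempotent endomorphism $q$ of a pure
submodule $L\subseteq N$ \emph{admissible} if every countable subset of $L$ lies in a
countable pure $q$\nobreakdash-invariant submodule $C\subseteq L$ such that $q|_C-p_C$ is negligible.
In that case $q|_{C_0}-p_{C_0}$ is negligible for every countable pure $q$\nobreakdash-invariant
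$C_0\subseteq L$. Indeed, if $i\colon C_0\to C$ is the inclusion into some $C$ as above, then
\[
i(q|_{C_0}-p_{C_0})=(q|_C-p_C)i+(p_Ci-ip_{C_0})
\]
is singular, and Lemma~\ref{adjust}(a) applies.

If $C\subseteq C'$ and $p_{C'}=0$, then $p_C$ is singular and hence zero; similarly with
$1-p$ in the place of~$p$. Therefore there is an $N_0\in\cC$ with $p_{N_0}\ne0,1$. Write
$N$ as the union of a continuous well-ordered chain of pure submodules $N_\alpha$ starting
with~$N_0$, with each $N_{\alpha+1}/N_\alpha$ countable. It suffices to extend $p_{N_0}$ to
compatible admissible idempotents on all the~$N_\alpha$, which we do by transfinite induction.

Suppose that $q$ is admissible on $N_\alpha$, and write $N_{\alpha+1}=N_\alpha+X$ with $X$
a countable submodule. If $C$ is a countable pure $q$\nobreakdash-invariant submodule of $N_\alpha$
containing $N_\alpha\cap X$, then $N_\alpha\cap(C+X)=C$. Hence $N_{\alpha+1}$ is the pushout
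of $N_\alpha$ and $C+X$ over~$C$, and in particular $C+X$ is pure in~$N$. Fix one such
submodule~$C_1$, and extend $q|_{C_1}$ to $C_1+X$ by Lemma~\ref{adjust}(b). Together
with~$q$, this defines an idempotent $q'$ on~$N_{\alpha+1}$.

Every countable subset of $N_{\alpha+1}$ lies in $C+X$ for some $C\supseteq C_1$ as above.
The endomorphism $d=q'|_{C+X}-p_{C+X}$ is negligible when restricted to $C$ or to $C_1+X$.
The sum map $C\oplus(C_1+X)\to C+X$ is a pure epimorphism, since $C_1$ is pure in~$C$, so it
induces a surjection on $\Pext(Y,-)$ for every countable~$Y$. Hence $d$ is negligible and
$q'$ is admissible.

If $\alpha$ is a limit ordinal, let $q$ be the union of the idempotents already defined.
Every countable subset of $N_\alpha$ lies in the union $C$ of an ascending sequence of
countable pure $q$\nobreakdash-invariant submodules~$C_n$, each contained in an earlier term. The
endomorphism $q|_C-p_C$ is negligible on each~$C_n$, so it is singular by
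Lemma~\ref{singular}(c), and negligible by Lemma~\ref{adjust}(a). Thus $q$ is admissible.
\end{proof}

\section{Modules associated with ladder systems}
\label{MLS}

\subsection{Convergent sequences}

For a countable module $C$ and $D\in\cD(C)$, let $\Pi=\Pi(C,D)$ be the inverse image of
$D$ in~$C^\omega$. It is a countable pure submodule of~$C^\omega$, and there is a pure
exact sequence
\[
0\longrightarrow C^{(\omega)}\longrightarrow\Pi\stackrel{\lim}{\longrightarrow}D\longrightarrow0.
\]
Let $k_n\colon C\to\Pi$ send $c$ to the sequence whose $m$th term is $0$ for $m<n$ and $c$
for $m\ge n$. Define $x_n\colon\Pi\to C$ by $x_n(z)=z_n-z_{n-1}$, where $z_{-1}=0$. Then
$x_nk_n=\id$ and $x_nk_m=0$ if $n\ne m$. The submodule $K=\bigoplus_nk_n(C)$ of eventually
constant sequences is the inverse image of $C$ under~$\lim$, so it is pure-essential in~$\Pi$.

Suppose given homomorphisms $f_n\colon C\to M$, and let $K\to M$ be the homomorphism that they
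define. We will use two observations. If $f_n=0$ for almost all~$n$ (that is, for all but
finitely many), then $K\to M$ has a \emph{canonical extension} to~$\Pi$, namely
$\sum_nf_nx_n$. On the other hand, if $f_n=f$ for all $n$ and $K\to M$ extends to~$\Pi$,
then $f$ extends to~$D$, since the extension vanishes on the images of the maps
$k_n-k_{n+1}$, which generate~$C^{(\omega)}$. The latter is a countable form of the
summation criterion for pure-injectivity \cite[Theorem~7.1]{JL}.

\subsection{Ladder systems}

Let $\lambda$ be an uncountable regular cardinal and let $(C_\xi)_{\xi<\lambda}$ be countable
modules. Write
\[
B=\bigoplus_{\xi<\lambda}C_\xi,\qquad B_\gamma=\bigoplus_{\xi<\gamma}C_\xi,
\]
and let $\iota_\xi\colon C_\xi\to B$ be the inclusions. A \emph{ladder system} on $B$ assigns
to each $\delta<\lambda$ of cofinality~$\omega$:
\begin{itemize}
\item[(i)] a triple $(C^\delta,D^\delta,w^\delta)$, where $C^\delta$ is a countable module,
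$D^\delta\in\cD(C^\delta)$, and $w^\delta\colon C^\delta\to B$ is a homomorphism;
\item[(ii)] a possibly empty set $\cA_\delta$ of strictly increasing sequences
$t=(t_n)_{n<\omega}$ with supremum~$\delta$, any two of which have only finitely many
common terms, such that $C_{t_n}=C^\delta$ for all $n$ and $w^\delta(C^\delta)\subseteq B_{t_0}$.
\end{itemize}
The members of the sets $\cA_\delta$ are called \emph{ladders} and are identified with their
sets of terms. Any two distinct ladders have finite intersection.

For $t\in\cA_\delta$, let $K_t\subseteq\Pi_t$ be a copy of $K\subseteq\Pi(C^\delta,D^\delta)$,
and map $K_t$ to $B$ by the homomorphisms
\[
u^t_n=\iota_{t_n}-w^\delta\colon C^\delta\longrightarrow B.
\]
The \emph{associated module} $G$ is the pushout of
$B\leftarrow\bigoplus_tK_t\to\bigoplus_t\Pi_t$. It contains $B$ as a pure submodule, with
$G/B\cong\bigoplus_t\Pi_t/K_t$, and comes with homomorphisms $j_t\colon\Pi_t\to G$ such that
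$j_tk_n=u^t_n$.

For a set $H$ of ladders and an ordinal $\gamma<\lambda$, let
\[
G_H=B+\sum_{t\in H}j_t(\Pi_t),\qquad G^\gamma=B_\gamma+\sum_{\sup t\le\gamma}j_t(\Pi_t).
\]
Then $G_H$ is the pushout obtained by using only the ladders in~$H$, and it is pure in~$G$.
Passing to $G/B$, one sees that $G_H\cap G^\gamma$ is generated by $B_\gamma$ and the
$j_t(\Pi_t)$ with $t\in H$ and $\sup t\le\gamma$. Every countable subset of $G$ lies in
$G_H\cap G^\gamma$ for some countable $H$ and some $\gamma<\lambda$.

\begin{lemma}
\label{local}
Let $G$ be associated with a ladder system on~$B$.
\begin{itemize}
\item[{\rm (a)}] $B$ is pure-essential in~$G$.
\item[{\rm (b)}] For every $\xi<\lambda$ and every countable~$H$, there is a homomorphism
$r\colon G_H\to C_\xi$ that vanishes on $G_H\cap G^\xi$ and satisfies $r\iota_\xi=\id$.
\item[{\rm (c)}] If all the $C_\xi$ are reduced, then $G$ has no nonzero countable
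pure-injective summand.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), it suffices to show that $B$ is pure-essential in $G_H$ when $H$ is finite. Choose
$m$ such that the sets $\{t_n\mid n\ge m\}$, for $t\in H$, are pairwise disjoint. Consider the
endomorphism of $B$ given by $u^t_n$ on $C_{t_n}$ for $t\in H$ and $n\ge m$, and by the
identity on the other summands. It is unitriangular with respect to the order of~$\lambda$,
hence an automorphism. Let $\Pi^m_t$ consist of the sequences in $\Pi_t$ whose first $m$ terms
vanish, and let $K^m_t=K_t\cap\Pi^m_t$. Since $\bigoplus_{n<m}k_n(C^{\sup t})$ is a complement of
$K^m_t$ in $K_t$ and of $\Pi^m_t$ in~$\Pi_t$, the inclusion $B\subseteq G_H$ is isomorphic to
\[
B'\oplus\bigoplus_{t\in H}K^m_t\subseteq B'\oplus\bigoplus_{t\in H}\Pi^m_t
\]
for some module~$B'$. This inclusion is pure-essential.

To prove (b), remove finitely many terms from each $t\in H$ with $\sup t>\xi$, in such a way
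that the remaining sets are pairwise disjoint and lie above~$\xi$. Define $r$ on $B$ recursively
as follows: $r\iota_\xi=\id$; $r\iota_\eta=rw^{\sup t}$ if $\eta$ is a remaining term of~$t$;
and $r\iota_\eta=0$ otherwise. For each $t\in H$ we have $ru^t_n=0$ for almost all~$n$, and for
all $n$ if $\sup t\le\xi$. Now use the canonical extension on each~$\Pi_t$.

Finally, let $E$ be a nonzero countable pure-injective summand of~$G$, and choose a countable $H$
with $E\subseteq G_H$. By~(a), there is a least ordinal $\gamma$ such that
$U=\F E\cap\F B_\gamma$ is nonzero, and it is a successor, say $\gamma=\xi+1$. If $r$ is as
in~(b), then $\F r$ is monic on~$U$. Hence $r|_E$ is not singular, and $C_\xi$ is not reduced, by
Lemma~\ref{singular}(d).
\end{proof}

The next result extends the first part of Proposition~\ref{countabletarget} to~$G$. It is an
analogue of the cotorsion-freeness of the modules constructed in~\cite{CG}, and it is likewise
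proved by examining supports.

\begin{propo}
\label{largetarget}
If $G$ is associated with a ladder system, then every negligible homomorphism $f\colon C\to G$
stabilizes chains.
\end{propo}

\begin{proof}
We first extend the inclusion $B\to\prod_\xi\widehat C_\xi$ to~$G$, writing $g(\xi)$ for the
coordinates of the image of~$g$. For each $\delta$ and~$\xi$, extend the $\xi$th component of
$w^\delta$ to a homomorphism $w^\delta_\xi\colon D^\delta\to\widehat C_\xi$, chosen to be zero if
that component is zero. For $t\in\cA_\delta$ and $z\in\Pi_t$, let the coordinate of $j_t(z)$ be
$x_n(z)$ at~$t_n$, let it be $-w^\delta_\xi(\lim z)$ at each $\xi<t_0$, and let it be zero elsewhere.
The resulting homomorphism $G\to\prod_\xi\widehat C_\xi$ is a pure monomorphism, by
Lemma~\ref{local}(a).

Fix a chain $(\ph_n)$, and let $\supp g$ be the countable set of those $\xi$ such that
$g(\xi)\notin\ph_\infty(\widehat C_\xi)$. It is empty if and only if $g\in\ph_\infty(G)$.
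We claim that, if $\supp g\subseteq\gamma$, then the following hold:
\begin{itemize}
\item[(1)] If $\gamma=\xi+1$, then $g(\xi)\in C_\xi+\ph_\infty(\widehat C_\xi)$.
\item[(2)] If $\gamma$ has cofinality~$\omega$, then $\supp g$ is covered by a bounded subset of
$\gamma$ and finitely many members of~$\cA_\gamma$. Moreover, for each $t\in\cA_\gamma$ there is
a $z\in\Pi_t$ such that $g(t_n)-x_n(z)\in\ph_\infty(\widehat C_{t_n})$ for almost all~$n$.
\end{itemize}
Indeed, if $z\in\Pi_t$ and $x_n(z)\in\ph_\infty(C_{t_n})$ for all $n\ge m$, then
$z-\sum_{n<m}k_nx_n(z)$ lies in $\ph_\infty(\Pi_t)$, since $\Pi_t$ is pure in the product. Hence,
modulo $\ph_\infty(G)$, we may write
\[
g=b+\sum_{t\in H}j_t(z^t),
\]
where $b\in B$, the set $H$ is finite, and for each $t\in H$ there are infinitely many $n$ with
$x_n(z^t)\notin\ph_\infty(C_{t_n})$. If $t\in H$ has maximal supremum, then $g(t_n)=x_n(z^t)$ for
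almost all~$n$, so $\sup t\le\gamma$. Thus all members of $H$ have supremum at most~$\gamma$, and
(1) and (2) can be read off from the coordinates, taking $z=0$ if $t\notin H$.

Now suppose that for every $n$ there is a $c_n\in\ph_n(C)$ such that $g_n=f(c_n)$ has nonempty
support. Let $\gamma$ be the least ordinal containing $\supp g_n$ for infinitely many~$n$, and
discard the other indices. For each $\gamma'<\gamma$, almost all these supports contain an ordinal
$\ge\gamma'$. Hence $\gamma$ is a successor or has cofinality~$\omega$. Passing again to a
subsequence, and to the corresponding subchain, we find ordinals $\xi_n<\gamma$ with
\[
g_n(\xi_n)\notin\ph_{n+1}(\widehat C_{\xi_n}),
\]
which are all equal to $\xi$ if $\gamma=\xi+1$, and increase strictly to $\gamma$ otherwise.

The elements $y_I$ given by Lemma~\ref{subsums} satisfy $\supp y_I\subseteq\gamma$. Moreover,
given any elements $a_n\in\widehat C_{\xi_n}$, there is an $I$ such that
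\begin{equation}
\label{avoid}
y_I(\xi_n)-a_n\notin\ph_{n+1}(\widehat C_{\xi_n})\quad\mbox{for all $n$.}
\end{equation}
To see this, decide recursively whether $n\in I$. By~\eqref{yI}, the two options lead to classes
modulo $\ph_{n+1}(\widehat C_{\xi_n})$ that differ by~$g_n(\xi_n)$, so one of them satisfies
\eqref{avoid} for this~$n$.

If $\gamma=\xi+1$, we let $(a_n)$ enumerate $C_\xi$ and contradict~(1). Otherwise, taking $a_n=0$
for all~$n$, we infer from (2) that some $t\in\cA_\gamma$ contains infinitely many~$\xi_n$. Since
$\Pi_t$ is countable, we can then choose $(a_n)$ so that for each $z\in\Pi_t$ there are infinitely
many pairs $(n,m)$ with $\xi_n=t_m$ and $a_n=x_m(z)$. Now \eqref{avoid} contradicts the second part
of~(2).
\end{proof}

\section{Large indecomposable modules}
\label{LIM}

In this section, $\cC$ is a set of countable reduced modules, not all of them zero. We fix an
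uncountable strong limit cardinal $\nu>|\cC|$ of cofinality~$\omega$, and put
\[
\mu=2^\nu=\nu^{\aleph_0},\qquad\lambda=\mu^+.
\]
Thus $2^{\aleph_0}<\mu$, $\mu^\nu=\mu$ and $\lambda^{\aleph_0}=\lambda$. Our references for set
theory are \cite{J} and~\cite{Ku}.

\subsection{Choice of a ladder system}

Choose modules $C_\xi\in\cC$ for $\xi<\lambda$ so that each member of $\cC$ occurs for unboundedly
many even ordinals and for unboundedly many odd ordinals. There are $\lambda$ triples $(C,D,w)$
with $C\in\cC$, $D\in\cD(C)$ and $w\colon C\to B$. The ordinals below $\lambda$ of cofinality
$\omega$ can be partitioned into $\lambda$ stationary sets, so we may choose
$(C^\delta,D^\delta,w^\delta)$ in such a way that each of these triples occurs for a stationary set
of ordinals~$\delta$.

A \emph{target} at $\delta$ is a sequence $(T_n)_{n<\omega}$ of subsets of $\delta$ of
cardinality~$\nu$, each lying entirely below the next, whose union is cofinal in $\delta$ and
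consists of even ordinals $\xi$ with $C_\xi=C^\delta$ and $w^\delta(C^\delta)\subseteq B_\xi$.

\begin{lemma}
\label{targets}
For each $\delta$ there is a set $\cA_\delta$ as in the definition of a ladder system, consisting
of sequences of even ordinals, that meets $\prod_nT_n$ for every target $(T_n)$ at~$\delta$.
\end{lemma}

\begin{proof}
Enumerate the targets in order type at most $\mu^\nu=\mu$. We pick one sequence for each of them
by transfinite recursion. Given $(T_n)$, choose injections $\nu^{n+1}\to T_n$. Each of the $\mu$
functions $\omega\to\nu$ then determines, through its initial segments, an element of $\prod_nT_n$.
Infinitely many terms of this element determine the function, so a countable set meets at most
$2^{\aleph_0}$ of these elements in an infinite set. As fewer than $\mu$ sequences were picked
before, one of these elements has finite intersection with all of them.
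\end{proof}

Much finer results on almost disjoint families of this kind can be found in~\cite{BDS}. From now on,
$G$ denotes the module associated with the ladder system just chosen. It has cardinality~$\lambda$.

\subsection{Endomorphisms of the associated module}

\begin{propo}
\label{folding}
Let $\eps\in\End(G)$, let $w\colon C\to B$ be a homomorphism with $C\in\cC$, and let
$\pi\colon G\to G/w(C)$ be the projection. Then $\pi\eps w$ is negligible.
\end{propo}

\begin{proof}
Fix $D\in\cD(C)$. We have to extend $\pi\eps w$ to~$D$.

For each even $\alpha$ with $C_\alpha=C$ and each $c\in C$, choose an expression of
$\eps\iota_\alpha(c)$ as a finite sum of terms $\iota_\xi(y)$ and~$j_s(z)$. Closing off in
$\omega_1$ steps, we find a set $Z_\alpha\subseteq\lambda$ of cardinality at most $\aleph_1$ with
the following properties: it contains~$\alpha$, the indices $\xi$ and the terms of the ladders $s$
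occurring in these expressions; and, if $\eta$ is the supremum of a strictly increasing
$\omega$\nobreakdash-sequence in~$Z_\alpha$, then $\eta\in Z_\alpha$ and $w^\eta$ takes values in
$\bigoplus_{\xi\in Z_\alpha}C_\xi$. We call such an $\eta$ a \emph{limit} of~$Z_\alpha$.

Since $\mu^{\aleph_1}<\lambda$, the $\Delta$\nobreakdash-system lemma \cite[II.1.6]{Ku} yields a set $A$ of
$\lambda$ indices such that any two of the corresponding sets $Z_\alpha$ have the same
intersection~$Z$. Choose $\gamma>\sup Z$ with $w(C)\subseteq B_\gamma$ and
$\eps w(C)\subseteq G^\gamma$. After shrinking~$A$, keeping its cardinality, we may assume that the
sets $P_\alpha=Z_\alpha\setminus Z$ lie above~$\gamma$, that $\alpha\in P_\alpha$, and that
$P_\alpha$ lies entirely below $P_\beta$ if $\alpha<\beta$.

Transport the modules $C_\xi$ for $\xi\in Z_\alpha$, the triples at the limits of~$Z_\alpha$, and the
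chosen expressions along the order isomorphism between $Z_\alpha$ and an ordinal. There are at most
$\mu$ possible outcomes. Hence, shrinking $A$ once more, we may assume that for all $\alpha,\beta\in A$
there is an order isomorphism $\sigma\colon Z_\alpha\to Z_\beta$, necessarily the identity on~$Z$,
such that:
\begin{itemize}
\item[(i)] $C_{\sigma\xi}=C_\xi$ for all $\xi\in Z_\alpha$;
\item[(ii)] $(C^{\sigma\eta},D^{\sigma\eta},w^{\sigma\eta})=(C^\eta,D^\eta,\sigma w^\eta)$ for every
limit $\eta$ of~$Z_\alpha$, where $\sigma$ acts by relabelling the summands;
\item[(iii)] the expression of $\eps\iota_\beta(c)$ is obtained from that of $\eps\iota_\alpha(c)$ by
replacing each $\xi$ with $\sigma\xi$ and each $s$ with~$\sigma s$.
\end{itemize}
Note that $\sigma$ preserves suprema of increasing $\omega$\nobreakdash-sequences, as both sets contain them.

Consider the ordinals $\delta$ such that, for every $\xi<\delta$, the set $A\cap(\xi,\delta)$ has a
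subset of cardinality $\nu$ bounded in~$\delta$. They form a closed unbounded set. Choose
$\delta<\delta'$ in this set with triples $(C,D,w)$ and $(C,D,0)$, respectively. By
Lemma~\ref{targets}, there are ladders
\[
t=(\alpha_n)\in\cA_\delta,\qquad t'=(\beta_n)\in\cA_{\delta'}
\]
contained in~$A$, with $P_{\beta_0}$ above~$\delta$. Let $\sigma_n\colon Z_{\alpha_n}\to Z_{\beta_n}$
be the order isomorphisms, and let $W=\bigcup_nP_{\beta_n}$. The inverses of the $\sigma_n$ define an
order isomorphism
\[
\tau\colon W\longrightarrow\textstyle\bigcup_nP_{\alpha_n}
\]
from a cofinal subset of the interval $(\delta,\delta')$ onto a cofinal subset of $(\gamma,\delta)$.

Let $H$ be a countable set of ladders that contains those occurring in the expressions for all the
$\alpha_n$ and~$\beta_n$, and such that the images of $\eps j_t$, $\eps j_{t'}$ and $\eps w$ lie
in~$G_H$. We will construct a homomorphism $\rho\colon G_H\to G/w(C)$ such that
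\begin{equation}
\label{goal}
\rho\eps w=\pi\eps w\quad\mbox{and}\quad\rho\eps\iota_{\alpha_n}=\rho\eps\iota_{\beta_n}\ \mbox{for all $n$.}
\end{equation}

Let $\cS$ be the countable family of the infinite sets of the form $s\setminus W$ or $\tau(s\cap W)$,
where $s\in H$ and $\sup s>\gamma$. They have order type $\omega$ and are disjoint from~$W$. For
$S=\tau(s\cap W)$ there are two possibilities. Either $\sup s=\delta'$, and then $\sup S=\delta$; or
almost all of $s\cap W$ lies in a single~$P_{\beta_n}$, and then $\sup S$ is a limit of $Z_{\alpha_n}$
with $\sigma_n(\sup S)=\sup s$. Using (i) and~(ii), we see that for every $S\in\cS$, with $\eta=\sup S$,
almost all $\xi\in S$ satisfy
\[
\xi>\gamma,\qquad C_\xi=C^\eta,\qquad w^\eta(C^\eta)\subseteq B_\xi.
\]
Remove finitely many elements from each $S\in\cS$ so that these conditions hold for all the remaining
ones, and so that sets with different suprema become disjoint. Define $\rho$ on $B$ by recursion:
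\[
\rho\iota_\xi=
\begin{cases}
\pi\iota_\xi & \mbox{if $\xi<\gamma$,}\\
\rho\iota_{\tau\xi} & \mbox{if $\xi\in W$,}\\
\rho w^{\sup S} & \mbox{if $\xi\in S\in\cS$,}\\
0 & \mbox{otherwise.}
\end{cases}
\]
By construction,
\begin{equation}
\label{symmetry}
\rho\iota_{\sigma_n\xi}=\rho\iota_\xi\quad\mbox{for all $n$ and all $\xi\in Z_{\alpha_n}$.}
\end{equation}

We next check that, if $s\in H$ and $\sup s>\gamma$, then $\rho\iota_\xi=\rho w^{\sup s}$ for almost all
$\xi\in s$. This is clear on $s\setminus W$. If $s\cap W$ is infinite and $\eta=\sup\tau(s\cap W)$, then
$\rho\iota_\xi=\rho w^\eta$ for almost all $\xi\in s\cap W$, so we need that $\rho w^\eta=\rho w^{\sup s}$.
If $\sup s=\delta'$, both sides vanish, because $\rho w^\delta=\pi w=0$ and $w^{\delta'}=0$. Otherwise the
equality follows from (ii) and~\eqref{symmetry}.

Thus we can extend $\rho$ to $G_H$ by using $\pi j_s$ on $\Pi_s$ if $\sup s\le\gamma$, and the canonical
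extension if $\sup s>\gamma$. Then $\rho$ agrees with $\pi$ on $G_H\cap G^\gamma$, which gives the first
part of~\eqref{goal}. Let $s$ be a ladder occurring in an expression for~$\alpha_n$. If $\sup s\le\gamma$,
then $\sigma_ns=s$. If not, then $\rho u^{\sigma_ns}_m=\rho u^s_m$ for all~$m$, by (ii)
and~\eqref{symmetry}. In both cases $\rho j_{\sigma_ns}=\rho j_s$, so the second part of \eqref{goal}
follows from (iii) and~\eqref{symmetry}.

Finally, the homomorphism $g=\rho\eps(j_{t'}-j_t)\colon\Pi(C,D)\to G/w(C)$ satisfies
\[
gk_n=\rho\eps(\iota_{\beta_n}-\iota_{\alpha_n}+w)=\pi\eps w
\]
for all~$n$. Therefore $\pi\eps w$ extends to~$D$.
\end{proof}

\begin{propo}
\label{scalar}
Let $\eps\in\End(G)$ and $C\in\cC$, and suppose that $D\in\cD(C)$ contains the module $D_C$ of
Lemma~\ref{test}. Then there is an $e\in\End(C)$ such that, for every $v\colon C\to B$, the homomorphism
$\eps v-ve$ is small and extends to~$D$.
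\end{propo}

\begin{proof}
For homomorphisms defined on~$C$, write $f\equiv f'$ if $f-f'$ is small and extends to~$D$. This relation
is compatible with sums and with composition on the left. Moreover, for $f\colon C\to G^\xi$ and
$d\colon C\to C_\xi$,
\begin{equation}
\label{leading}
f+\iota_\xi d\equiv0\ \mbox{as a map into $G$}\quad\mbox{implies}\quad d\equiv0.
\end{equation}
Indeed, the first relation already holds in the pure submodule $G_H$ for some countable~$H$, and we may
compose with the homomorphism $r$ of Lemma~\ref{local}(b).

Let $\zeta$ be odd with $C_\zeta=C$, and let $w=\iota_\zeta+v$ where $v\colon C\to B_\zeta$. We first show
that $\eps w\equiv we_w$ for some $e_w\in\End(C)$. The quotient $B/w(C)$ is the direct sum of the $C_\xi$
with $\xi\ne\zeta$, and the projection onto it maps each $B_\gamma$ into itself. Since $\zeta$ is not a term
of any ladder, $G/w(C)$ is again associated with a ladder system, obtained by replacing $C_\zeta$ with $0$
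and projecting the maps~$w^\delta$. Hence, by Propositions \ref{folding} and~\ref{largetarget}, the composite
$\pi\eps w\colon C\to G/w(C)$ extends to $D$ and stabilizes chains.

Choose a countable $H$ such that the extension takes values in $G_H/w(C)$, which is pure in $G/w(C)$. Let
$r\colon G_H\to C_\zeta$ be as in Lemma~\ref{local}(b), so that $rw=\id$, and put $e_w=r\eps w$. Since $1-wr$
factors through $G_H/w(C)$, the homomorphism
\[
\eps w-we_w=(1-wr)\eps w
\]
extends to $D$ and stabilizes chains. It is small by Lemma~\ref{test} and Lemma~\ref{local}(c).

Write $e_\zeta$ for $e_{\iota_\zeta}$. Given any $v\colon C\to B$, let $\zeta$ be as above and so large that
$v(C)\subseteq B_\zeta$ and $\eps v(C)\subseteq G^\zeta$. With $w=\iota_\zeta+v$, we obtain
\[
\eps v\equiv we_w-\iota_\zeta e_\zeta=ve_w+\iota_\zeta(e_w-e_\zeta).
\]
By~\eqref{leading}, $e_w\equiv e_\zeta$, and hence $\eps v\equiv ve_\zeta$ for all sufficiently large
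such~$\zeta$. Now fix one odd $\zeta_0$ with $C_{\zeta_0}=C$, and let $e=e_{\zeta_0}$. Taking
$v=\iota_{\zeta_0}$ and using \eqref{leading} again, we find that $e_\zeta\equiv e$ for all sufficiently
large~$\zeta$. Therefore $\eps v\equiv ve$ for every~$v$.
\end{proof}

The endomorphism $e$ may depend on~$D$. When $\eps$ is idempotent, this dependence can be removed, and this
leads to the main result of the section.

\begin{theo}
\label{realization}
If every splitting of $\cC$ is trivial, then $G$ is indecomposable.
\end{theo}

\begin{proof}
Let $\eps\in\End(G)$ be idempotent. For each $C\in\cC$, fix an inclusion $\iota=\iota_\xi\colon C\to G$. For
$D\supseteq D_C$, let $e_D$ be given by Proposition~\ref{scalar}. Since $\iota$ is a pure monomorphism and
$\eps\iota-\iota e_D$ is small, any two of the $e_D$ differ by a small endomorphism. Furthermore, modulo small
homomorphisms, $\iota e_D^2$ agrees with $\eps^2\iota=\eps\iota$ and hence with $\iota e_D$, so $e_D^2-e_D$ is
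small. By Corollary~\ref{lifting}, there is an idempotent $p_C\in\End(C)$ such that $e_D-p_C$ is small for
all~$D$. Consequently,
\begin{equation}
\label{approx}
\mbox{$\eps v-vp_C$ is small for every $v\colon C\to B$.}
\end{equation}

We claim that $(p_C)$ is a splitting of~$\cC$. Let $Y$ be a countable module. The map
\[
\iota_*\colon\Pext(Y,C)\longrightarrow\Pext(Y,G)
\]
is injective: if $\iota$ extends over a countable extension of~$C$, then it does so inside some $G_H$ with $H$
countable, and Lemma~\ref{local}(b) shows that the extension splits. Given $x\in\Pext(Y,C)$, choose
$D\supseteq D_C$ such that $f_*x=0$ for every $f$ that extends to~$D$. Then $\theta x=(e_D)_*x$ satisfies
\begin{equation}
\label{theta}
\eps_*v_*x=v_*\theta x\quad\mbox{for every $v\colon C\to B$.}
\end{equation}
By the injectivity of~$\iota_*$, it follows from \eqref{theta} that $\theta x$ does not depend on $D$ and that
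$\theta$ is an idempotent endomorphism of $\Pext(Y,C)$. It is natural in~$C$, since for $h\colon C\to C'$ and an
inclusion $\iota'\colon C'\to B$ of a summand $C_{\xi'}=C'$ we have
\[
\iota'_*\theta h_*x=\eps_*\iota'_*h_*x=\iota'_*h_*\theta x.
\]

In particular, $\theta$ commutes with $(p_C)_*$. For each $x$ there is a small endomorphism $u$ of $C$ with
$\theta x=(p_C+u)_*x$. If $\theta x=x$ and $(p_C)_*x=0$, then $(1-u)_*x=0$. If $\theta x=0$ and $(p_C)_*x=x$, then
$(1+u)_*x=0$. In both cases $x=0$, by Proposition~\ref{nilpotent}. Hence the commuting idempotents $\theta$ and
$(p_C)_*$ are equal. The naturality of~$\theta$, for all countable~$Y$, now says that $p_{C'}h-hp_C$ is negligible
for every~$h$, as claimed.

By assumption this splitting is trivial. If $p_C=0$ for all~$C$, then \eqref{approx} shows that $\eps$ is singular
on each~$C_\xi$. It is then singular on~$G$, by Lemma~\ref{singular}(c) and Lemma~\ref{local}(a), so $\eps=0$. If
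$p_C=1$ for all~$C$, the same argument shows that $1-\eps=0$.
\end{proof}

A class of modules is \emph{definable} if it is closed under products, directed colimits and pure submodules.
Combining Theorem~\ref{gluing} with Theorem~\ref{realization}, we obtain the following.

\begin{theo}
\label{mainthm}
Let $R$ be a countable ring and let $N$ be an indecomposable $R$\nobreakdash-module that is not pure-injective. Then every
definable class containing $N$ contains indecomposable modules of arbitrarily large cardinality.
\end{theo}

\begin{proof}
The module $N$ is reduced. Let $\cC$ be the set of its countable pure submodules. By Theorem~\ref{gluing}, every
splitting of $\cC$ is trivial. Hence, by Theorem~\ref{realization}, the module $G$ is indecomposable. Its cardinality
is $(2^\nu)^+$, where $\nu$ may be chosen as large as we please. As seen in the proof of
Proposition~\ref{largetarget}, $G$ is a pure submodule of a product of modules $\widehat C$ with $C\in\cC$. Each
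$\widehat C$ is a summand of~$C^*$, which is a directed colimit of powers of~$C$. Therefore $G$ belongs to every
definable class that contains~$N$.
\end{proof}

\section{Rings with only a set of indecomposable modules}
\label{RSI}

We can now give the characterization announced in the Introduction. It applies in particular to the class of all
$R$\nobreakdash-modules.

\begin{theo}
\label{dichotomy}
For a definable class $\cX$ of modules over a countable ring, the following assertions are equivalent:
\begin{itemize}
\item[{\rm (i)}] The cardinalities of the indecomposable modules in $\cX$ are bounded.
\item[{\rm (ii)}] Every indecomposable module in $\cX$ is pure-injective.
\item[{\rm (iii)}] Every indecomposable module in $\cX$ is countable.
\item[{\rm (iv)}] Every indecomposable module in $\cX$ is $\Sigma$\nobreakdash-pure-injective.
\item[{\rm (v)}] Every indecomposable module in $\cX$ is pure-projective or pure-injective.
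\end{itemize}
\end{theo}

\begin{proof}
Observe first that, if $N$ is indecomposable and pure-injective, then $\F N$ is an indecomposable injective object
of~$\cG$, so any two nonzero subobjects of it have nonzero intersection. Hence every nonzero countable pure submodule
$C$ of $N$ is indecomposable, and $N\cong\widehat C$. In particular, $|N|\le2^{\aleph_0}$.

The implication (i) $\Rightarrow$ (ii) is Theorem~\ref{mainthm}. Assume~(ii), let $N\in\cX$ be indecomposable, and let
$C$ be as above. Then $C$ is pure-injective too, so it is a summand of $N$ and therefore equal to~$N$. This proves~(iii).
It also proves~(iv), since countable pure-injective modules are $\Sigma$\nobreakdash-pure-injective. The implications
(iii) $\Rightarrow$ (i) and (iv) $\Rightarrow$ (v) are clear. Finally, pure-projective modules are direct sums of
countably generated modules by Kaplansky's theorem~\cite{Ka2}, so (v) implies~(i) by our first observation.
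\end{proof}

The equivalence of (i) and (iii) is an upward L\"owenheim--Skolem theorem for indecomposability: over a countable ring,
one uncountable indecomposable module forces the existence of arbitrarily large ones. Condition~(iv) is often the easiest
to refute, as it suffices to exhibit an indecomposable module with an infinite descending chain of pp\nobreakdash-definable subgroups.

\begin{coro}
Every countable domain that is not a division ring has indecomposable modules of arbitrarily large cardinality.
\end{coro}

\begin{proof}
The right module $R$ is indecomposable. If $a$ is a nonzero element with no left inverse, then the pp\nobreakdash-definable
subgroups $Ra^n$ form a strictly descending chain.
\end{proof}

\begin{coro}
Over a countable von Neumann regular ring, either every indecomposable module is simple and injective, or there are
indecomposable modules of arbitrarily large cardinality.
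\end{coro}

\begin{proof}
Over such a ring all submodules are pure. Suppose that the cardinalities are bounded, so that all indecomposable modules
are injective by Theorem~\ref{dichotomy}. A nonzero submodule of an indecomposable injective module is indecomposable,
hence injective, and hence equal to the whole module.
\end{proof}

\subsection{Uncountable rings}
\label{UR}

Theorem~\ref{dichotomy} does not extend as stated to uncountable rings. Over the ring $\Z_p$ of $p$\nobreakdash-adic integers, the
only indecomposable modules are the cyclic ones, $\mathbb{Q}_p$, and $\mathbb{Q}_p/\Z_p$; see~\cite{Ka1}. Thus (i) and (ii)
hold, whereas (iii) and (iv) fail.

This example leaves open the possibility that (i) and (ii) are equivalent over every ring. Our proof of that equivalence
uses countability in two essential ways. Proposition~\ref{nilpotent} requires every set of pp formulas to be countable,
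and the ladders of Section~\ref{MLS} only test countable systems of equations, which do not detect pure-injectivity over
uncountable rings in general. We do not know whether there is a ring with only a set of indecomposable modules, one of
which fails to be pure-injective.

\end{document}
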